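\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cont}{\mathcal{H}^s_\infty}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\length{\operatorname{length}}
\def\diam{\operatorname{diam}}

\newtheorem{la}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[Growth and dimension of Julia sets]{A short proof of the
Bergweiler--Karpi\'nska--Stallard bound for the Hausdorff dimension
of Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergweiler, Karpi\'nska and Stallard found the sharp lower bound, in
terms of growth, for the Hausdorff dimension of the Julia set of a
function in the Eremenko--Lyubich class. We give a short proof of their
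theorem, in its general form for logarithmic tracts. Instead of
constructing a Cantor set and a measure on it, we show that any cover
which is too small misses an escaping point. The tools are Koebe's
theorems and an averaging argument.
\end{abstract}
\maketitle

\section{Introduction and main result}

For a transcendental entire function $f$, the \emph{Julia set} $J(f)$
consists of the points near which the iterates $f^n$ fail to form a
normal family, and the \emph{escaping set} $I(f)$ consists of the points
at which they tend to~$\infty$. We say that $f$ belongs to the
\emph{Eremenko--Lyubich class} $B$ if its critical and finite asymptotic
values form a bounded set. In that case $I(f)\subset J(f)$,
by~\cite[Theorem~1]{EL}.

McMullen~\cite{McM} showed that the Julia sets of exponential maps have
Hausdorff dimension~$2$. Bara\'nski~\cite{Bar} and Schubert~\cite{Sch}
extended this to all $f\in B$ of finite order. Without a growth
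restriction one still has $\dim J(f)>1$ for $f\in B$, but every value in
$(1,2)$ occurs; both facts are due to Stallard~\cite{Sta96,Sta00}. The
following theorem of Bergweiler, Karpi\'nska and Stallard~\cite{BKS}
connects these results.

\begin{thm}\label{thm1}
Let $f\in B$ and $q\geq 1$. If, for every $\eps>0$, the inequality
\begin{equation}\label{growth}
|f(z)|\leq \exp\left(\exp\left((\log|z|)^{q+\eps}\right)\right)
\end{equation}
holds whenever $|z|$ is large enough, then $\dim J(f)\geq 1+1/q$.
\end{thm}

The bound is attained by the examples in~\cite{Sta00}. Recently Fu and
Su~\cite{FS} showed that the corresponding bound for $I(f)$ is sharp even
for functions with three singular values. As in~\cite{BKS}, it is enough
to know $f$ in a single tract.

\begin{defin}
Let $D\subset\C$ be an unbounded domain with piecewise smooth boundary
and unbounded complement, and let $f$ be continuous in $\overline D$ and
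holomorphic in~$D$. We call $D$ a \emph{logarithmic tract} of $f$ if
$f:D\to\{z:|z|>R\}$ is a universal covering for some $R>0$.
\end{defin}

We write $I(f,D)$ for the set of points of $D$ whose orbit stays in $D$
and tends to~$\infty$, and $Z(f,D)$ for the set of $z\in I(f,D)$ such that
$\frac1n\log\log|f^n(z)|\to\infty$. The next result is
\cite[Theorem~1.2]{BKS}, together with the rate of escape noted there.

\begin{thm}\label{thm2}
Let $D$ be a logarithmic tract of $f$ and let $q\geq 1$. If, for every
$\eps>0$, the inequality \eqref{growth} holds for all $z\in D$ of large
enough modulus, then
\[
\dim I(f,D)\geq\dim Z(f,D)\geq 1+\frac1q .
\]
\end{thm}

Every $f\in B$ has a logarithmic tract $D$ (see \cite[Section~2]{EL}), and
$I(f,D)\subset I(f)\subset J(f)$. So Theorem~\ref{thm2} contains
Theorem~\ref{thm1}.

The purpose of this paper is to give a short proof of Theorem~\ref{thm2}.
The only earlier proof of the general case that we know is the original
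one; the survey~\cite[Section~9.1]{BR} includes a proof for functions of
finite order. In~\cite{BKS}, a growth lemma for the maximum modulus and
Vitali's covering lemma are used to find well separated preimages of
certain `admissible' squares. These generate a Cantor set carrying a
measure, and the mass of small disks is estimated with the help of
distortion bounds for the iterates.

We start instead from a cover of the escaping set which is assumed to be
too small, and push it forward, in logarithmic coordinates, one step at a
time. A single averaging argument (Section~3) gives a branch along which
the cover stays small. Compactness then yields an escaping point that was
not covered (Section~4). The preimages we average over may overlap, and
Koebe's theorems are applied to only one map. Hence we need no
admissibility condition, covering lemma or separation estimate, no
distortion bound for iterates and no measure on a Cantor set.

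Several ingredients come from earlier work. The logarithmic change of
variable and the bound \eqref{dbound} are due to Eremenko and
Lyubich~\cite{EL}. From~\cite{BKS} we keep the underlying geometric idea:
the tract is not too narrow above many real parts, and each preimage found
there has many vertical translates. Comparing the derivative of an inverse
branch along a line with the increase of its real part, as in
Lemma~\ref{good}, is a device used by Bara\'nski, Karpi\'nska and
Zdunik~\cite{BKZ}; see also~\cite[Section~3]{BP}. Avoiding a family of sets
by keeping a normalised sum of powers of their diameters small is the
principle behind the potential games of Diophantine approximation; see,
for example, \cite{BHNS,BFS}. No result on such games is used here.

\section{Preliminary lemmas}

We denote by $B(a,r)$ the open disk with centre $a$ and radius~$r$. We use
Koebe's one quarter theorem and a special case of his distortion theorem;
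see \cite[Theorems~2.3 and~2.5]{Dur}.

\begin{la}\label{koebe}
If $g$ is univalent in $B(a,r)$, then $g(B(a,r))$ contains the disk
$B\left(g(a),\frac14|g'(a)|r\right)$, and
$\frac13|g'(a)|\leq|g'(z)|\leq 3|g'(a)|$ for $|z-a|\leq\frac14r$.
\end{la}

Let $f$, $D$ and $q$ be as in Theorem~\ref{thm2}. By the uniqueness of
universal coverings, there is a conformal map
$\psi:\{w:\re w>\log R\}\to D$ with $f(\psi(w))=e^w$. Choose
$\lambda>\max\{1,R\}$, with $\lambda>|f(0)|$ if $0\in D$, and put
$E(z)=\lambda e^z$. The function $\psi(w+\log\lambda)$ has no zeros in the
half-plane $H=\{w:\re w>0\}$, so it equals $E(\varphi(w))$ for some
holomorphic $\varphi:H\to\C$. Thus $E\circ\varphi$ is injective, and the
univalent maps $\varphi_k=\varphi+2\pi ik$, $k\in\Z$, satisfy
\begin{equation}\label{conj}
E(\varphi_k(w))\in D\quad\text{and}\quad f(E(\varphi_k(w)))=E(w)
\quad\text{for } w\in H.
\end{equation}
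For $\tau>0$ we put
\[
u(\tau)=\re\varphi(\tau),\qquad d(\tau)=\tau|\varphi'(\tau)|,\qquad
Q_\tau=\overline{B\left(\tau,\tfrac14\tau\right)}.
\]

\begin{la}\label{dist}
For $\tau>0$ and $w,w'\in Q_\tau$ we have
\begin{gather}
d(\tau)\leq4\pi,\label{dbound}\\
|\varphi(w)-\varphi(\tau)|\leq d(\tau),\label{upper}\\
|\varphi(w)-\varphi(w')|\geq\frac{d(\tau)}{12\tau}|w-w'|.\label{lower}
\end{gather}
\end{la}

\begin{proof}
Apply Lemma~\ref{koebe} in $B(\tau,\tau)$. It shows that $\varphi(H)$
contains a disk of radius $\frac14d(\tau)$. Since $E$ is injective on
$\varphi(H)$, this radius is at most~$\pi$. It also shows that
$\frac13d(\tau)\leq\tau|\varphi'|\leq3d(\tau)$ in $Q_\tau$, and
integration gives \eqref{upper}. Finally, if $w\neq w'$, then the disk
$B(w,|w-w'|)$ lies in $H$ and omits~$w'$. So the one quarter theorem
yields $|\varphi(w)-\varphi(w')|\geq\frac14|\varphi'(w)|\,|w-w'|$, and
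\eqref{lower} follows.
\end{proof}

From now on we fix $s$ with $1<s<1+1/q$. In particular, $s<2$. As $f$ is
bounded on bounded subsets of $\overline D$, we see from \eqref{conj} that
$u(\tau)\to\infty$ as $\tau\to\infty$. Taking $z=E(\varphi(\tau))$ in
\eqref{growth}, we get $\log\tau\leq(u(\tau)+\log\lambda)^{q+\eps}$ for
large~$\tau$. We may choose $\eps$ with $(q+\eps)(s-1)<1$, and so
\begin{equation}\label{ugrowth}
(\log\tau)^{s-1}=o(u(\tau))\quad\text{as }\tau\to\infty .
\end{equation}
This is the only use of the growth hypothesis. It implies that $d(\tau)$
is not too small for many values of $u(\tau)$.

\begin{la}\label{good}
For all large $t$ there are a number $\delta=\delta(t)>0$ and a Borel set
$G\subset\left[\frac78t,\frac98t\right]$ with $\length G\geq\frac18t$ such
that every $x\in G$ has the form $x=u(\tau)$, where
\begin{equation}\label{tau}
d(\tau)>\delta\quad\text{and}\quad\tau\geq e^{t/15}.
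\end{equation}
Moreover, $\delta^{1-s}t^s=o(t^2)$ as $t\to\infty$.
\end{la}

\begin{proof}
For large $t$ we have $u(1)<\frac78t$, and there is $T>1$ with $u(T)=2t$.
Put $\delta=t/(8\log T)$. Since $T\to\infty$ as $t\to\infty$, it follows
from \eqref{ugrowth} that $\delta^{1-s}t^s=t(8\log T)^{s-1}=o(t^2)$.

The compact set $N=\{\tau\in[1,T]:d(\tau)\leq\delta\}$ satisfies
\[
\length u(N)\leq\int_N|u'(\tau)|\,d\tau
\leq\int_1^T\frac{\delta}{\tau}\,d\tau=\frac t8 .
\]
Hence $G=\left[\frac78t,\frac98t\right]\setminus u(N)$ has length at least
$\frac18t$. If $x\in G$, then $x=u(\tau)$ for some $\tau\in[1,T]$ by the
intermediate value theorem, and $\tau\notin N$. Integrating \eqref{dbound}
gives $\frac78t\leq u(\tau)\leq u(1)+4\pi\log\tau$. As
$7/(32\pi)>1/15$, we obtain $\tau\geq e^{t/15}$ for large~$t$.
\end{proof}

\section{Thin sets}

The \emph{Hausdorff content} $\cont(X)$ of a set $X\subset\C$ is the
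infimum of $\sum_j(\diam X_j)^s$ over all countable covers $(X_j)$ of~$X$,
with no restriction on the diameters. Since $1<s<2$, we can fix
$\eta\in\left(0,\frac1{16}\right)$ such that
\begin{equation}\label{eta}
\frac{10^7}{s-1}\,\eta^{2/s}<\eta .
\end{equation}

\begin{defin}
A subset $X$ of $Q_t$ is \emph{thin in} $Q_t$ if $\cont(X)<\eta t^s$.
\end{defin}

If a thin set is covered by sets of diameters $r_j$ with
$\sum_jr_j^s<\eta t^s$, then
\begin{equation}\label{squares}
\sum_jr_j^2\leq\Bigl(\sum_jr_j^s\Bigr)^{2/s}<\eta^{2/s}t^2 .
\end{equation}
The covering sets lie in closed disks of total area $\pi\sum_jr_j^2$,
which is less than $\pi t^2/16$. Thus \emph{$Q_t$ itself is not thin
in~$Q_t$}. The next lemma, which says that thinness can be passed on, is
the heart of the proof.

\begin{la}\label{step}
There exists $t_0>0$ with the following property. If $t\geq t_0$ and $X$
is thin in $Q_t$, then there are $\tau\geq e^{t/15}\geq2t$ and $k\in\Z$
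such that $\varphi_k(Q_\tau)\subset Q_t$ and
$Q_\tau\cap\varphi_k^{-1}(X)$ is thin in~$Q_\tau$.
\end{la}

\begin{proof}
We take $t$ large; the bounds required will not depend on~$X$. Let
$\delta$ and $G$ be as in Lemma~\ref{good}. Cover $X$ by non-empty sets
$X_j$ whose diameters $r_j$ satisfy $\sum_jr_j^s<\eta t^s$, and pick
$z_j\in X_j$.

We first choose~$\tau$. For $x\in\R$ put
\[
v_j(x)=\left(\frac{r_j}{r_j+\delta+|x-\re z_j|}\right)^s
\quad\text{and}\quad V(x)=\sum_j(1+r_j)v_j(x).
\]
Then
\[
\int_\R v_j(x)\,dx=\frac{2}{s-1}\,r_j^s(r_j+\delta)^{1-s}
\leq\frac2{s-1}\min\left\{\delta^{1-s}r_j^s,\,r_j\right\}.
\]
Using $\delta^{1-s}t^s=o(t^2)$ and \eqref{squares}, we find for large $t$
that
\[
\int_\R V(x)\,dx
\leq\frac2{s-1}\Bigl(\delta^{1-s}\sum_jr_j^s+\sum_jr_j^2\Bigr)
\leq\frac4{s-1}\,\eta^{2/s}t^2 .
\]
Since $\length G\geq\frac18t$, there is $x\in G$ with
\begin{equation}\label{Vx}
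V(x)\leq\frac{32}{s-1}\,\eta^{2/s}t .
\end{equation}
We take $\tau$ satisfying $u(\tau)=x$ and \eqref{tau}, and write
$d=d(\tau)$.

Next we choose~$k$. Let $K$ be the set of $k\in\Z$ with
$|\im\varphi_k(\tau)|\leq\frac18t$. For large $t$ it has at least
$t/(8\pi)-1\geq t/32$ elements. If $k\in K$, then
$|\varphi_k(\tau)-t|\leq\frac18\sqrt2\,t$, so \eqref{dbound} and
\eqref{upper} give $\varphi_k(Q_\tau)\subset Q_t$ for large~$t$.

For each $k$, the sets $Y_{j,k}=Q_\tau\cap\varphi_k^{-1}(X_j)$ cover
$Q_\tau\cap\varphi_k^{-1}(X)$. Suppose that $Y_{j,k}\neq\emptyset$. Then
\begin{equation}\label{near}
|\varphi_k(\tau)-z_j|\leq r_j+d
\end{equation}
by \eqref{upper}. Taking imaginary parts shows that, for given $j$, this
happens for at most $1+(r_j+d)/\pi\leq5(1+r_j)$ values of~$k$. Taking real
parts in \eqref{near} and using $\delta<d$, we get
$r_j+\delta+|x-\re z_j|\leq2(r_j+d)$. Now $\diam Y_{j,k}$ is at most
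$\diam Q_\tau\leq\tau$, and it is at most $12\tau r_j/d$ by \eqref{lower}.
Hence $(r_j+d)\diam Y_{j,k}\leq13\tau r_j$, and therefore
\[
(\diam Y_{j,k})^s\leq\left(\frac{13\tau r_j}{r_j+d}\right)^s
\leq(26\tau)^sv_j(x).
\]
Summing over the pairs $(j,k)$ with $Y_{j,k}\neq\emptyset$, we obtain
\[
\sum_{k\in K}\cont\left(Q_\tau\cap\varphi_k^{-1}(X)\right)
\leq5\,(26\tau)^sV(x).
\]
By \eqref{Vx} and \eqref{eta}, the smallest term on the left is at most
\[
\frac{32}{t}\cdot5\cdot26^2\,\tau^s\cdot\frac{32}{s-1}\,\eta^{2/s}t
\leq\frac{10^7}{s-1}\,\eta^{2/s}\tau^s<\eta\tau^s .
\]
The corresponding $k$ has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

As $s\in(1,1+1/q)$ was arbitrary, it suffices to show that $Z(f,D)$ has
positive $s$-dimensional Hausdorff measure. Suppose that this measure is
zero. Since $E$ is locally bi-Lipschitz, the same is true of
$E^{-1}(Z(f,D))$. Covering this set by open disks, we obtain an open set
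$U$ with
\[
E^{-1}(Z(f,D))\subset U\quad\text{and}\quad\cont(U)<\eta t_0^s,
\]
where $t_0$ is taken from Lemma~\ref{step}.

The set $U\cap Q_{t_0}$ is thin in $Q_{t_0}$. Applying Lemma~\ref{step}
repeatedly, we find numbers $t_{n+1}\geq e^{t_n/15}\geq2t_n$ and integers
$k_n$, for $n\geq0$, such that $\varphi_{k_n}(Q_{t_{n+1}})\subset Q_{t_n}$
and such that, with $\Phi_0$ the identity and
\[
\Phi_n=\varphi_{k_0}\circ\dots\circ\varphi_{k_{n-1}}:Q_{t_n}\to Q_{t_0},
\]
the set $\{w\in Q_{t_n}:\Phi_n(w)\in U\}$ is thin in $Q_{t_n}$. In
particular, it is not all of~$Q_{t_n}$. The compact sets
$\Phi_n(Q_{t_n})\setminus U$ are therefore non-empty. They decrease
with~$n$, so they have a common point~$z$.

Write $z=\Phi_n(w_n)$ with $w_n\in Q_{t_n}$. Since $\Phi_n$ is injective,
we have $w_n=\varphi_{k_n}(w_{n+1})$. By \eqref{conj}, it follows that
$E(w_n)\in D$ and $f(E(w_n))=E(w_{n+1})$. Thus the orbit of $E(z)=E(w_0)$
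stays in $D$, and
\[
\log|f^n(E(z))|\geq\re w_n\geq\tfrac34t_n
\geq\tfrac34\exp\left(2^{n-1}t_0/15\right)\quad\text{for } n\geq1 .
\]
Hence $E(z)\in Z(f,D)$, and so $z\in U$. This contradicts the choice
of~$z$ and proves the theorem. \qed

\section{Concluding remarks}

1. The proof uses only \eqref{ugrowth} and $1<s<2$. So \eqref{growth} is
needed only on the curve $\tau\mapsto E(\varphi(\tau))$. We also obtain a
statement at the critical exponent. Let $q>1$ and suppose that, for every
$\eps>0$, we have $|f(z)|\leq\exp(\exp(\eps(\log|z|)^q))$ for all $z\in D$
of large enough modulus. Then \eqref{ugrowth} holds with $s=1+1/q$, and so
$Z(f,D)$ has positive $(1+1/q)$-dimensional Hausdorff measure.

2. The longer construction in~\cite{BKS} has a by-product that is not part
of Theorems~\ref{thm1} and~\ref{thm2}: it gives explicit compact sets of
escaping points whose dimension can be computed exactly. Our argument does
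not produce such sets, because the escaping point it finds depends on the
cover.

\end{document}
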